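\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}

\newcommand{\SC}{{\mathbb C}} \newcommand{\SD}{{\mathbb D}} \newcommand{\ST}{{\mathbb T}}
\newcommand{\de}{\delta} \newcommand{\ve}{\varepsilon} \newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda} \newcommand{\si}{\sigma} \newcommand{\vp}{\varphi}
\newcommand{\om}{\omega} \newcommand{\De}{\Delta} \newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}

\begin{document}

\title[The harmonic inner radius]{The harmonic inner radius: explicit bounds and quasiconformal extension up to the univalence threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

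\begin{abstract}
Let $\si(\Om)$ and $\si_H(\Om)$ be the best constants in the Schwarzian univalence criteria for holomorphic and for harmonic mappings of a quasidisk $\Om$. We prove that $\si_H(\Om)\geq\si(\Om)^2/121$, where the exponent $2$ is sharp. Every harmonic mapping with Schwarzian norm below $\si_H(\Om)$ is shown to extend to a homeomorphism of $\overline{\SC}$, which can be taken quasiconformal whenever the mapping is quasiconformal in $\Om$.

For the unit disk we obtain $1/2\leq\si_H(\SD)<3/2$, which disproves the conjecture $\si_H(\SD)=3/2$ of Efraimidis and Hern\'andez. We also solve a problem of Efraimidis on quasiconformal extension from uniform domains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schwarzian derivative} Let $\Om\subset\overline{\SC}$ be a hyperbolic domain, with Poincar\'e density $\la_\Om$ normalized by $\la_\SD(z)=1/(1-|z|^2)$ in the unit disk $\SD$. The Schwarzian derivative of a locally univalent holomorphic function in $\Om$ and its norm are
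$$
Sf=(f''/f')'-\tfrac12(f''/f')^2,\qquad \|Sf\|_\Om=\sup_\Om\la_\Om^{-2}|Sf|.
$$
The inner radius $\si(\Om)$ is the supremum of the numbers $c$ for which $\|Sf\|_\Om\leq c$ forces $f$ to be univalent. Nehari and Hille found that $\si(\SD)=2$, and Lehtinen that $\si(\Om)\leq2$ for simply connected $\Om$; see \cite[Ch.III, \S5]{Leh}. Images of $\SD$ under $K$-quasiconformal homeomorphisms of $\overline{\SC}$ are called $K$-quasidisks, and their boundaries $K$-quasicircles. Ahlfors and Gehring characterized them as follows.

\begin{theoremO}[\cite{Ah,Ge}]\label{thm-AhGe}
A simply connected domain $\Om$ has $\si(\Om)>0$ precisely when it is a quasidisk. In that case the inequality $\|Sf\|_\Om<\si(\Om)$ implies that $f$ extends quasiconformally to $\overline{\SC}$.
\end{theoremO}

\subsection{Harmonic mappings} All harmonic mappings in this paper are locally univalent. Conjugating if necessary, we take the Jacobian $J_f$ to be positive, so that the dilatation $\om=\overline{f_{\bar z}}/f_z$ is holomorphic with $|\om|<1$. In a simply connected domain we write $f=h+\overline g$ with $h,g$ holomorphic. Hern\'andez and Mart\'in \cite{HM15} introduced the operators
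$$
P_f=(\log J_f)_z,\qquad S_f=(P_f)_z-\tfrac12P_f^2 .
$$
Using harmonic mappings and $S_f$ in the definition of $\si(\Om)$ gives the \emph{harmonic inner radius} $\si_H(\Om)$. Both radii are M\"obius invariant, and $\si_H(\Om)\leq\si(\Om)$. That $\si_H(\SD)>0$ was proved by a compactness argument in \cite{HM15-2}. Efraimidis carried this over to quasidisks.

\begin{theoremO}[\cite{Ef1}]\label{thm-Ef}
For a quasidisk $\Om$ there is $c>0$, depending only on $\si(\Om)$, such that harmonic mappings with $\|S_f\|_\Om\leq c$ are univalent and extend to homeomorphisms of $\overline{\SC}$. For each $d<1$ there is $c_d>0$, depending also on $d$, such that those with $\|S_f\|_\Om\leq c_d$ and $|\om|\leq d$ extend quasiconformally.
\end{theoremO}

The constants here are not explicit, and it is asked in \cite{Ef1} whether $c_d$ can be made independent of $d$. The dependence on $d$ is still present in the later extension theorems for finitely connected domains \cite{Ef2} and for the disk \cite{EHM}. In the opposite direction, Efraimidis and Hern\'andez recently obtained an upper bound.

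\begin{theoremO}[\cite{EH}]\label{thm-EH}
If $\Om$ is simply connected or omits an open set, then $\si_H(\Om)\leq\si_H(\SD)\leq3/2$.
\end{theoremO}

They conjectured that $\si_H(\SD)=3/2$ and, more strongly, that $\|S_f\|_\SD\leq3/2$ implies a homeomorphic extension. The problem of finding any explicit positive lower bound for $\si_H(\SD)$ is raised in both \cite{EHM} and \cite{EH}.

\subsection{Main results} We first determine the order of the constant $c$ in Theorem~\ref{thm-Ef} as a function of $\si(\Om)$.

\begin{theorem}\label{thm-square}
Every simply connected hyperbolic domain $\Om$ satisfies
$$
\si_H(\Om)\geq\frac{\si(\Om)^2}{121}.
$$
The exponent is sharp: there are quasidisks $\Om_\ve$ with $\si(\Om_\ve)\to0$ and $\si_H(\Om_\ve)=O(\si(\Om_\ve)^2)$ as $\ve\to0$.
\end{theorem}

The proof rests on a differential identity for $S_f$, which takes the place of compactness. Next, both extensions in Theorem~\ref{thm-Ef} exist all the way up to the threshold for univalence, just as in Theorem~\ref{thm-AhGe}.

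\begin{theorem}\label{thm-ext}
Let $\Om$ be a quasidisk and let $f$ be harmonic in $\Om$ with $\|S_f\|_\Om\leq\si_H(\Om)-\de$ for some $\de>0$. Then $f$ extends to a homeomorphism of $\overline{\SC}$. If moreover $|\om|\leq d<1$, then $f$ has a $\frac{C}{1-d}$-quasiconformal extension to $\overline{\SC}$, where $C$ depends only on $\de$.
\end{theorem}

This answers the question from \cite{Ef1}. By its definition, $\si_H(\Om)$ cannot be replaced by a larger number, and affine maps show that the order $1/(1-d)$ is correct. For the disk we prove the following.

\begin{theorem}\label{thm-disk}
We have $\frac12\leq\si_H(\SD)<\frac32$.
\end{theorem}

Hence both conjectures in \cite{EH} are false, and $\si_H(\Om)<3/2$ for every domain in Theorem~\ref{thm-EH}. We do not determine the exact value of $\si_H(\SD)$, nor do we claim that the constants $1/2$ and $121$ are optimal.

Our last result concerns domains of arbitrary connectivity. A domain $\Om\subset\SC$ is uniform \cite{MS} if, for some $A\geq1$, any $z_1,z_2\in\Om$ are joined in $\Om$ by an arc of length at most $A|z_1-z_2|$, each point $z$ of which cuts off a subarc of length at most $A\operatorname{dist}(z,\partial\Om)$.

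\begin{theorem}\label{thm-uniform}
Let $\Om$ be a hyperbolic uniform domain. There is $c>0$, depending only on $A$, such that every harmonic mapping in $\Om$ with $\|S_f\|_\Om\leq c$ and $\sup_\Om|\om|<1$ extends quasiconformally to $\overline{\SC}$.
\end{theorem}

This solves the problem posed at the end of \cite{Ef2}, where the univalence of such mappings was shown. The holomorphic case is due to Astala and Heinonen \cite{AH}.

\section{Preliminaries}

By M\"obius invariance we may assume throughout that $\Om\subset\SC$. We write $\ST=\partial\SD$.

\subsection{Basic formulas} For locally univalent holomorphic $\vp$ there is the chain rule
\be\label{chain}
S_{f\circ\vp}=(S_f\circ\vp)(\vp')^2+S\vp .
\ee
If $\vp:\SD\to\Om$ is univalent, then the Schwarz--Pick lemma and Kraus' bound $\|S\vp\|_\SD\leq6$ give
\be\label{kraus}
\|S_{f\circ\vp}\|_\SD\leq\|S_f\|_\Om+6 .
\ee
Given $f=h+\overline g$ and $a\in\overline\SD$, put
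$$
h_a=h+ag,\qquad m=\frac{\om'}{1-|\om|^2},\qquad E=|m|^2,\qquad \nu=\frac{a+\overline\om}{1+a\om},
$$
and note that $|\nu|\leq1$. From $J_f=|h'|^2(1-|\om|^2)$ we get $P_f=h''/h'-\overline\om m$ and
\be\label{basic}
\frac{h_a''}{h_a'}=P_f+\nu m,\qquad (P_f)_{\bar z}=-E,\qquad (\log E)_{z\bar z}=2E\quad\text{where }E\neq0 .
\ee

In the disk we also use
$$
p=(1-|z|^2)P_f-2\bar z,\qquad r=(1-|z|^2)|m|\leq1 .
$$
When $f$ is precomposed with an automorphism of $\SD$, so are the functions $|p|$, $r$, $(1-|z|^2)^2J_f$ and $(1-|z|^2)^2|S_f|$. This allows us to compute at the origin, where
\be\label{origin}
E=r^2,\qquad p_z=S_f+\tfrac12p^2,\qquad p_{\bar z}=-(2+r^2),\qquad p_{z\bar z}=-p-E_z .
\ee
We call $f$ \emph{regular} if it is harmonic with $J_f>0$ in a neighborhood of $\overline\SD$. The dilations $f(\rho z)$, $0<\rho<1$, are regular and their Schwarzian norm is at most $\|S_f\|_\SD$. Their functions $p$ and $r$ tend pointwise to those of $f$ as $\rho\to1$.

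\subsection{Stable univalence} The next observation is essentially from \cite{HMs}.

\begin{lemma}\label{lem-stable}
Let $f=h+\overline g$ be harmonic in a simply connected domain $\Om$. The functions $h_a$, $a\in\overline\SD$, are all univalent if and only if
\be\label{contr}
|g(z)-g(w)|<|h(z)-h(w)|\qquad\text{for all }z\neq w\text{ in }\Om,
\ee
and then $f$ is univalent. Condition \eqref{contr} holds whenever $\|S_f\|_\Om<\si_H(\Om)$.
\end{lemma}

\begin{proof}
The first sentence is immediate. The mappings $h+\overline{ag}$, $a\in\ST$, share the Jacobian of $f$, so they are all univalent if $\|S_f\|_\Om<\si_H(\Om)$. The two sides of \eqref{contr} are then never equal on the connected set $\{(z,w)\in\Om^2:z\neq w\}$. Since $|\om|<1$, the inequality holds near the diagonal, and hence everywhere.
\end{proof}

\subsection{Quasidisks and uniform domains} We need the pre-Schwarzian counterpart of Gehring's theorem, due to Astala and Gehring.

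\begin{theoremO}[\cite{AG}; see also \cite{GeHa}]\label{thm-AG}
Let $D\subsetneq\SC$ be simply connected and $\ve>0$. If every locally univalent holomorphic $\Phi$ with $|\Phi''/\Phi'|\leq\ve\la_D$ is univalent, then $D$ is a $K$-quasidisk, with $K$ depending only on $\ve$.
\end{theoremO}

The following facts are used only in Section~\ref{sect-uniform}.
\begin{itemize}
\item[(U1)] A domain $\Om\subset\SC$ is uniform if and only if, for some $K$, any two of its points lie in the closure of a $K$-quasidisk contained in $\Om$. The constants $K$ and $A$ depend only on each other \cite{GO}.
\item[(U2)] Each boundary component of a uniform domain is a point or a $K$-quasicircle, with $K$ depending only on $A$ \cite{MS,GO}.
\item[(U3)] A quasiconformal mapping between uniform domains extends to a quasim\"obius homeomorphism between their closures in $\overline\SC$ \cite{GM,Va}.
\item[(U4)] The boundary of a John domain in $\overline\SC$, in particular of a uniform domain, is removable: a homeomorphism of $\overline\SC$ that is $K$-quasiconformal off it is quasiconformal \cite{JS}.
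\end{itemize}

\section{Preparatory lemmas}

\subsection{Two maximum principles} The first estimate is known from \cite{CHM}. We include its proof because the second one refines it.

\begin{lemma}\label{lem-order}
If $f$ is harmonic in $\SD$, then $|p|^2\leq6+2\|S_f\|_\SD$.
\end{lemma}

\begin{proof}
We may assume that $f$ is regular, so that $|p|=2$ on $\ST$. If the maximum of $|p|$ exceeds $2$, it is attained at an interior point, which we move to the origin. There $(|p|^2)_z=0$ gives $|p_z|=|p_{\bar z}|$. By \eqref{origin} this means $|S_f+p^2/2|=2+r^2\leq3$.
\end{proof}

\begin{lemma}\label{lem-joint}
If $\|S_f\|_\SD\leq1/2$, then $r|p|<\frac32+r^2$ in $\SD$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-order} gives $|p|^2\leq7$. We claim that also
\be\label{173}
r|p|^2\leq17/3 .
\ee
For this we may assume that $f$ is regular, so that $r|p|^2$ vanishes on $\ST$. If \eqref{173} fails, we may suppose that the maximum is attained at the origin and, after a rotation, that $p(0)>0$. Since $7\cdot\frac45<\frac{17}3$, we have $r(0)>4/5$. Let $L=\log r+2\re\log p$. By \eqref{basic} and \eqref{origin}, at the origin
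\begin{align*}
0&=L_z=\frac{E_z}{2r^2}+\frac{p_z-2-r^2}{p},\\
0&\geq L_{z\bar z}=r^2-1+2\re\Big(-1-\frac{E_z}{p}+\frac{(2+r^2)p_z}{p^2}\Big).
\end{align*}
Eliminating $E_z$, we find
$$
(r^2-3)p^2-4r^2(2+r^2)+(4+6r^2)\re p_z\leq0 .
$$
As $\re p_z\geq(p^2-1)/2$, it follows that $(4r^2-1)p^2\leq4r^4+11r^2+2$. On the other hand,
$$
17(4r^2-1)-3r(4r^4+11r^2+2)=(1-r)(12r^4+12r^3+45r^2-23r-17),
$$
and the last factor is positive at $r=4/5$ and increasing on $[4/5,1]$. Therefore $rp^2\leq17/3$ at the origin. This contradiction proves \eqref{173}.

Now take any point of $\SD$. If $r\leq4/5$, then $r|p|\leq\frac83r<\frac32+r^2$, because $r^2-\frac83r+\frac32$ decreases on $[0,4/5]$ to the value $1/150$. If $r\geq4/5$, then $r^2|p|^2\leq\frac{17}3r<(\frac32+r^2)^2$. Indeed, the last inequality holds at $r=4/5$, and from there on its right side has derivative greater than $6$.
\end{proof}

\subsection{A differential identity} Define
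$$
B=\frac{\om''}{1-|\om|^2}+2\overline\om m^2-P_f\,m,\qquad W=|B|^2+3E^2 .
$$
The function $W$ controls the difference between $Sh_a$ and $S_f$, and it can be recovered from $S_f$ by differentiation. The latter fact is in the spirit of Calabi's Bochner-type formula for affine spheres.

\begin{lemma}\label{lem-identity}
For $a\in\overline\SD$ we have $|Sh_a-S_f|^2\leq\frac74W$. Moreover,
\be\label{identity}
(S_f)_{\bar z\bar z}-\overline{P_f}\,(S_f)_{\bar z}=-W .
\ee
\end{lemma}

\begin{proof}
For $q=\nu m=\frac{a\om'}{1+a\om}+\overline\om m$, differentiation gives $q_z=\nu B+P_fq-q^2$. Hence, by \eqref{basic},
$$
Sh_a-S_f=q_z-P_fq-\tfrac12q^2=\nu B-\tfrac32\nu^2m^2 .
$$
The first claim follows, since $(|B|+\frac32E)^2\leq\frac74W$ by the Cauchy--Schwarz inequality.

If $\om$ is constant, both sides of \eqref{identity} vanish. Otherwise it suffices, by continuity, to work where $\om'\neq0$. There $B=mT$ with $T=(\log E)_z-P_f$, and \eqref{basic} yields
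$$
(S_f)_{\bar z}=-E_z+P_fE=-ET,\qquad E_{\bar z}=E(\overline T+\overline{P_f}),\qquad T_{\bar z}=3E .
$$
Thus $(S_f)_{\bar z\bar z}=-E|T|^2-\overline{P_f}ET-3E^2$, which is \eqref{identity}.
\end{proof}

\subsection{The analytic part and the dilatation} Let $\|\om^*\|=\sup_\Om|m|/\la_\Om$ denote the hyperbolic norm of the dilatation.

\begin{proposition}\label{prop-root}
Let $\Om$ be simply connected and $t=\|S_f\|_\Om\leq1/3$. Then
$$
\|Sh_a\|_\Om\leq11\sqrt t\quad(a\in\overline\SD)\qquad\text{and}\qquad\|\om^*\|\leq(20t)^{1/4}.
$$
\end{proposition}

\begin{proof}
Fix $z_0\in\Om$ and a Riemann map $\vp_1:\SD\to\Om$ with $\vp_1(0)=z_0$. Let $\vp(z)=\vp_1(\rho z)$, where $0<\rho<1$. In this proof $p$, $E$ and $W$ refer to the regular mapping $F=f\circ\vp$. Write
$$
v=1-|z|^2,\qquad s=(S_f\circ\vp)(\vp')^2=S_F-S\vp .
$$
Then $v^2|s|\leq t$, while \eqref{kraus} and Lemma~\ref{lem-order} give $v^2|S_F|\leq6+t$ and $|p|^2\leq18+2t$.

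Since $S\vp$ is holomorphic, \eqref{identity} reads $W=-s_{\bar z\bar z}+\overline{P_F}s_{\bar z}$. We multiply by $v^{10}$ and integrate by parts with respect to $dA=dx\,dy/\pi$. Using $v\overline{P_F}=\bar p+2z$ and $(\overline{P_F})_{\bar z}=\overline{S_F}+\frac12\overline{P_F}^{\,2}$, we obtain
\begin{align*}
\int_\SD v^{10}W\,dA&=-\int_\SD s\big[(v^{10})_{\bar z\bar z}+(v^{10}\overline{P_F})_{\bar z}\big]dA\\
&=-\int_\SD s\,v^8\big[72z^2-8z\bar p+\tfrac12\bar p^{\,2}+v^2\overline{S_F}\big]dA .
\end{align*}
As $8|zp|\leq32|z|^2+|p|^2/2$, the last bracket has modulus at most
$$
104|z|^2+|p|^2+6+t\leq104|z|^2+25 .
$$
We have $\int_\SD v^6dA=1/7$ and $\int_\SD|z|^2v^6dA=1/56$. So, for the radial probability measure $d\mu=11v^{10}dA$,
$$
\int W\,d\mu\leq11t\Big(\frac{104}{56}+\frac{25}7\Big)\leq60t,\qquad\int|s|^2d\mu\leq\frac{11}7t^2\leq\frac{11}{21}t .
$$
The function $\Theta=(Sh_a\circ\vp)(\vp')^2$ is holomorphic, and $|\Theta-s|^2\leq\frac74W$ by Lemma~\ref{lem-identity} and \eqref{chain}. Consequently
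$$
|\Theta(0)|\leq\|\Theta\|_{L^2(\mu)}\leq\big(\sqrt{11/21}+\sqrt{105}\big)\sqrt t\leq11\sqrt t .
$$
By \eqref{basic} the function $E^2$ is subharmonic, so $3E(0)^2\leq\int W\,d\mu\leq60t$. Both assertions follow on letting $\rho\to1$, because $|\vp_1'(0)|=1/\la_\Om(z_0)$.
\end{proof}

Let $R_t$ be the supremum of $\|\om^*\|$ over the mappings with $\|S_f\|_\SD\leq t$. It is shown in \cite[\S5.1]{CHM} that $R_t>(2t/3)^{1/4}$ for $0<t<3/2$, and the rate at which $R_t\to0$ is described in \cite{EHM} as unknown. By Proposition~\ref{prop-root}, its order is exactly $t^{1/4}$.

\section{Proof of Theorem~\ref{thm-square}}

Suppose that $\|S_f\|_\Om<\si(\Om)^2/121$. Since $\si(\Om)\leq2$, Proposition~\ref{prop-root} applies and gives $\|Sh_a\|_\Om<\si(\Om)$ for all $a\in\overline\SD$. Each $h_a$ is therefore univalent, and so is $f$ by Lemma~\ref{lem-stable}. This proves the inequality.

For sharpness, take $\Om_\ve=\{z:|\arg z|<\pi-\ve\}$ with $\ve>0$ small. A sector of opening $k\pi$, $1<k<2$, has inner radius $2k(2-k)$; see \cite[Ch.III, \S5]{Leh}. Thus $\si(\Om_\ve)\sim8\ve/\pi$. Let
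$$
G(z)=2\sqrt z-2\log(1+\sqrt z),\qquad z_\pm=e^{\pm i(\pi-2\ve)}\in\Om_\ve .
$$
Then $|G'|=|1+\sqrt z|^{-1}<1$, and $G(z_+)-G(z_-)\to(4-\pi)i$ as $\ve\to0$. Put
$$
f=z+\overline{\kappa G},\qquad\kappa=-\frac{\overline{z_+-z_-}}{G(z_+)-G(z_-)}=O(\ve).
$$
This mapping satisfies $f(z_+)=f(z_-)$ and $|\om|\leq|\kappa|$. Cauchy's estimates and Koebe's inequality $\la_{\Om_\ve}(z)\operatorname{dist}(z,\partial\Om_\ve)\geq1/4$ give $|\om'|\leq4|\kappa|\la_{\Om_\ve}$ and $|\om''|\leq32|\kappa|\la_{\Om_\ve}^2$. Since $h(z)=z$, we have
$$
S_f=-\frac{\overline\om\,\om''}{1-|\om|^2}-\frac32\,\overline\om^2m^2 .
$$
We conclude that $\si_H(\Om_\ve)\leq\|S_f\|_{\Om_\ve}=O(\ve^2)$. \qed

\section{Proof of Theorem~\ref{thm-ext}}

Set $\ve=\de/10$. Since $\si_H(\Om)\leq2$, we have $\ve\leq1/5$ and $\|S_f\|_\Om\leq2$. Postcomposition with a holomorphic function destroys harmonicity, so we perturb $f$ by multiplying $h'$ and $g'$ by a common factor instead.

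\begin{lemma}\label{lem-perturb}
If $u$ is holomorphic in $\Om$ with $|u'|\leq\ve\la_\Om$ and $a\in\overline\SD$, then every primitive of $e^uh_a'$ is univalent.
\end{lemma}

\begin{proof}
Let $f^u=\int e^uh'+\overline{\int e^ug'}$, whose Jacobian is $|e^u|^2J_f$. Given $z_0\in\Om$, take a Riemann map $\vp:\SD\to\Om$ with $\vp(0)=z_0$, and put $F=f\circ\vp$ and $U=u\circ\vp$. From $|U'|\leq\ve\la_\SD$ we get $|U'(0)|\leq\ve$ and, by Cauchy's estimate on $|z|=1/2$, $|U''(0)|\leq3\ve$. Lemma~\ref{lem-order} and \eqref{kraus} give $|P_F(0)|\leq\sqrt{22}<5$. By \eqref{chain},
$$
\frac{|S_{f^u}(z_0)-S_f(z_0)|}{\la_\Om(z_0)^2}=\big|U''(0)-P_F(0)U'(0)-\tfrac12U'(0)^2\big|\leq9\ve .
$$
Hence $\|S_{f^u}\|_\Om<\si_H(\Om)$, and Lemma~\ref{lem-stable} applies to $f^u$.
\end{proof}

\subsection{Extension of the functions $h_a$} Let $a\in\overline\SD$. The case $u=0$ shows that $h_a$ maps $\Om$ conformally onto a domain $D_a$. If $|\Phi''/\Phi'|\leq\ve\la_{D_a}$, then Lemma~\ref{lem-perturb} with $u=(\log\Phi')\circ h_a$ shows that $\Phi\circ h_a$, and hence $\Phi$, is univalent. By Theorem~\ref{thm-AG}, $D_a$ is a $K_0$-quasidisk with $K_0=K_0(\de)$. The same is true of $\Om$, as the identity map also satisfies the hypothesis. By quasiconformal reflection, each $h_a$ extends to a $K_1$-quasiconformal homeomorphism of $\overline\SC$, with $K_1=K_1(\de)$. We keep the notation $h_a$, and $h=h_0$, for these extensions.

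The map $(a,z)\mapsto h_a(z)$ is spherically continuous on $\overline\SD\times\overline\Om$. Indeed, if $a_n\to a$, the values of $h_{a_n}$ at three fixed points of $\Om$ have distinct limits, so the sequence is equicontinuous on $\overline\SC$ \cite[Ch.II, \S5]{LV}. Every subsequential uniform limit agrees with $h_a$ in $\Om$, and therefore in $\overline\Om$.

\subsection{Homeomorphic extension} Let $X=\{z\in\overline\Om:h(z)\neq\infty\}$. By \eqref{contr}, $g$ has a finite continuous extension to $X$, and hence so does $f$. On $X$ we have $h_a=h+ag$, and all these functions are injective. Thus \eqref{contr} persists on $X$, and $f$ is injective there.

The set $\overline\Om\setminus X$ contains at most one point. Suppose that $\ze$ is such a point. Then $h_a(\ze)$ is finite for at most one $a$, since in $\Om$ the function $h$ is a linear combination of any two of the $h_a$. By continuity in $a$, it follows that $h_a(\ze)=\infty$ for all $a\in\overline\SD$. Joint continuity now gives
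$$
|f(z)|\geq\big||h(z)|-|g(z)|\big|=\min_{a\in\ST}|h_a(z)|\longrightarrow\infty\qquad\text{as }X\ni z\to\ze,
$$
and we set $f(\ze)=\infty$.

In either case $f$ becomes a continuous injection of the closed Jordan domain $\overline\Om$ into $\overline\SC$. By the Schoenflies theorem it extends to a homeomorphism of $\overline\SC$.

\subsection{Quasiconformal extension} Assume that $|\om|\leq d<1$. As in \cite{HM13,Ef1}, we enlarge the range of $a$ for which $h+ag$ is univalent. Let $R=1+\ve(1-d)/2$, $1<|a|\leq R$ and $b=a/|a|$. Then
$$
h'+ag'=(1+\eta)h_b',\qquad\eta=\frac{(a-b)\om}{1+b\om},\qquad|\eta|\leq\frac{R-1}{1-d}=\frac\ve2 .
$$
The function $u=\log(1+\eta)$ is bounded by $\ve$, so $|u'|\leq\ve\la_\Om$ by the Schwarz--Pick lemma. By Lemma~\ref{lem-perturb}, $h+ag$ is univalent.

Since this now holds for all $|a|\leq R$, the function $G=g\circ h^{-1}$ is $(1/R)$-Lipschitz on $h(\Om)$ in the Euclidean distance. Kirszbraun's theorem extends $G$ to $\SC$ with the same constant. By the contraction principle, $\Psi(w)=w+\overline{G(w)}$ is then a sense-preserving bi-Lipschitz homeomorphism of $\SC$. Its maximal dilatation is at most
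$$
\frac{R+1}{R-1}\leq\frac5{\ve(1-d)} .
$$
The mapping $\Psi\circ h$ is the required extension, with $C=5K_1/\ve$. \qed

\section{Proof of Theorem~\ref{thm-disk}}

\subsection{The lower bound} Let $\|S_f\|_\SD\leq1/2$. It suffices to prove that the dilations of $f$ are univalent, so we assume that $f$ is regular. Lemma~\ref{lem-joint} gives
\be\label{criterion}
(1-|z|^2)^2|S_f|+r|p|<2+r^2\qquad\text{in }\SD .
\ee
The same quantities occur in the Beltrami coefficient of extension (B) in \cite{EHM}, and a univalence criterion with $r^2/2$ on the right side appears in \cite{EH}. We deduce univalence from \eqref{criterion} by counting critical points, a method used for holomorphic functions in \cite{CO}.

Fix $a\in\overline\SD$ and $w\in\SC\setminus h_a(\ST)$. The function
$$
U=\frac{|h_a-w|^2}{(1-|z|^2)\sqrt{J_f}}
$$
is smooth in $\SD$ and tends to $+\infty$ at $\ST$. Its zeros are nondegenerate minima, because $h_a'\neq0$. Consider any other critical point, and move it to the origin by an automorphism. With $y=h_a'/(h_a-w)$ we have
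$$
(\log U)_z=y-\tfrac12P_f+\frac{\bar z}{1-|z|^2},\qquad y'=(P_f+\nu m)y-y^2 .
$$
At the origin, therefore, $y=p/2$ and
$$
2(\log U)_{zz}=\nu mp-S_f,\qquad2(\log U)_{z\bar z}=2+r^2 .
$$
By \eqref{criterion} we get $|(\log U)_{zz}|<(\log U)_{z\bar z}$, so the Hessian is positive definite.

All critical points of the proper function $U$ are thus nondegenerate minima. Their basins of attraction under the flow of $-\nabla U$ are disjoint open sets that cover $\SD$, so there is only one critical point. In particular, $h_a$ takes the value $w$ at most once. The values that $h_a$ takes more than once in $\SD$ form an open set, which we have shown to lie in the analytic curve $h_a(\ST)$. This set is therefore empty. Every $h_a$ is univalent, and so is $f$ by Lemma~\ref{lem-stable}.

\subsection{The upper bound} In the half-plane $H=\{z:x=\re z>1\}$, where $\la_H=1/(2(x-1))$, define $f=h+\overline g$ by
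$$
h+g=\frac{z^2}2+\frac z4,\qquad h-g=z+\frac14\log z .
$$
Then $J_f=\re\big[(h'+g')\overline{(h'-g')}\big]=x\,|1+\frac1{4z}|^2>0$. Hence
$$
P_f=Q+\frac1{2x},\qquad S_f=Q'-\frac{Q^2}2-\frac Q{2x}-\frac3{8x^2},\qquad\text{where }Q=\frac1{z+1/4}-\frac1z .
$$
Since $|Q|\leq1/(4x^2)$ and $|Q'|\leq1/(2x^3)$, we have
$$
4x^2|S_f|\leq\frac32+\frac5{2x}+\frac1{8x^2}\leq\frac32\Big(1+\frac1x\Big)^2,
$$
that is,
$$
\la_H^{-2}|S_f|\leq\frac32\Big(1-\frac1{x^2}\Big)^2 .
$$
On any bounded disk $\De\subset H$ the variable $x$ is bounded and $\la_\De\geq\la_H$, so that $\|S_f\|_\De<3/2$.

On the other hand, for $z_1=2$ and $z_2=2+i\tau$ we compute
\begin{align*}
|h(z_2)-h(z_1)|^2-|g(z_2)-g(z_1)|^2
&=\re\Big[\Big(-\frac{\tau^2}2+\frac{9i\tau}4\Big)\overline{\Big(i\tau+\frac14\log\big(1+\tfrac{i\tau}2\big)\Big)}\Big]\\
&=-\frac{\tau^2}8\log\tau+O(\tau^2)
\end{align*}
as $\tau\to+\infty$. Fix $\tau$ so that this is negative, and choose a bounded disk $\De\subset H$ containing $z_1$ and $z_2$. Then \eqref{contr} fails in $\De$, and Lemma~\ref{lem-stable} gives
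$$
\si_H(\SD)=\si_H(\De)\leq\|S_f\|_\De<3/2 .
$$
This completes the proof. \qed

\section{Uniform domains}\label{sect-uniform}

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
Let $K$ be given by (U1). By Ahlfors' theorem \cite{Ah}, the inner radius of every $K$-quasidisk is at least some $c_0=c_0(K)>0$. Put $c=c_0^2/242$, and let $f$ satisfy $\|S_f\|_\Om\leq c$ and $|\om|\leq d<1$.

Given distinct $z_1,z_2\in\Om$, choose a $K$-quasidisk $\De\subset\Om$ with $z_1,z_2\in\overline\De$. By Theorem~\ref{thm-square},
$$
\|S_f\|_\De\leq\|S_f\|_\Om\leq c\leq\si_H(\De)-c .
$$
Theorem~\ref{thm-ext} extends $f|_\De$ to a $K'$-quasiconformal homeomorphism of $\overline\SC$, with $K'$ depending only on $c$ and $d$. Hence $f(z_1)$ and $f(z_2)$ are distinct, and they lie in the closure of the $K'$-quasidisk $f(\De)\subset f(\Om)$. By (U1), $f$ is a quasiconformal mapping of $\Om$ onto a uniform domain $\Om'$.

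It remains to fill in the complementary components, which is done by standard means. By (U3), $f$ extends to a quasim\"obius homeomorphism $\overline\Om\to\overline{\Om'}$. By (U2), the components $D_j$ of $\overline\SC\setminus\overline\Om$ and $D_j'$ of $\overline\SC\setminus\overline{\Om'}$ are quasidisks with a common constant. Their boundaries are the nondegenerate components of $\partial\Om$ and $\partial\Om'$, so we can number them in such a way that $f(\partial D_j)=\partial D_j'$. The boundary maps are uniformly quasim\"obius. The Beurling--Ahlfors theorem therefore extends them to homeomorphisms $\overline{D_j}\to\overline{D_j'}$ whose maximal dilatation in $D_j$ is bounded independently of $j$.

Together with $f$, these maps define a bijection $F$ of $\overline\SC$. The spherical area of each $D_j$ and $D_j'$ is at least a fixed multiple of the square of its spherical diameter. If there are infinitely many components, their diameters consequently tend to zero. Hence $F$ is continuous, and so it is a homeomorphism. It preserves orientation because it does so in $\Om$. Finally, $F$ is quasiconformal off $\partial\Om$ with a uniform constant, and (U4) shows that it is quasiconformal in $\overline\SC$.
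\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} L. Ahlfors, Quasiconformal reflections, \emph{Acta Math.} \textbf{109} (1963), 291--301.

\bibitem{AG} K. Astala, F.W. Gehring, Injectivity, the BMO norm and the universal Teichm\"uller space, \emph{J. Analyse Math.} \textbf{46} (1986), 16--57.

\bibitem{AH} K. Astala, J. Heinonen, On quasiconformal rigidity in space and plane, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{13} (1988), 81--92.

\bibitem{CHM} M. Chuaqui, R. Hern\'andez, M.J. Mart\'in, Affine and linear invariant families of harmonic mappings, \emph{Math. Ann.} \textbf{367} (2017), 1099--1122.

\bibitem{CO} M. Chuaqui, B. Osgood, Ahlfors--Weill extensions of conformal mappings and critical points of the Poincar\'e metric, \emph{Comment. Math. Helv.} \textbf{69} (1994), 659--668.

\bibitem{Ef1} I. Efraimidis, Criteria for univalence and quasiconformal extension for harmonic mappings on planar domains, arXiv:2009.14766.

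\bibitem{Ef2} I. Efraimidis, Quasiconformal extension for harmonic mappings on finitely connected domains, arXiv:2101.09561.

\bibitem{EH} I. Efraimidis, R. Hern\'andez, Harmonic mappings, univalence criteria and a theorem of Lehtinen, arXiv:2604.00269.

\bibitem{EHM} I. Efraimidis, R. Hern\'andez, M.J. Mart\'in, Ahlfors--Weill extensions for harmonic mappings, arXiv:2105.07492.

\bibitem{Ge} F.W. Gehring, Univalent functions and the Schwarzian derivative, \emph{Comment. Math. Helv.} \textbf{52} (1977), 561--572.

\bibitem{GeHa} F.W. Gehring, K. Hag, \emph{The ubiquitous quasidisk}, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{GM} F.W. Gehring, O. Martio, Quasiextremal distance domains and extension of quasiconformal mappings, \emph{J. Analyse Math.} \textbf{45} (1985), 181--206.

\bibitem{GO} F.W. Gehring, B.G. Osgood, Uniform domains and the quasi-hyperbolic metric, \emph{J. Analyse Math.} \textbf{36} (1979), 50--74.

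\bibitem{HM13} R. Hern\'andez, M.J. Mart\'in, Quasiconformal extension of harmonic mappings in the plane, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 617--630.

\bibitem{HMs} R. Hern\'andez, M.J. Mart\'in, Stable geometric properties of analytic and harmonic functions, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{155} (2013), 343--359.

\bibitem{HM15} R. Hern\'andez, M.J. Mart\'in, Pre-Schwarzian and Schwarzian derivatives of harmonic mappings, \emph{J. Geom. Anal.} \textbf{25} (2015), 64--91.

\bibitem{HM15-2} R. Hern\'andez, M.J. Mart\'in, Criteria for univalence and quasiconformal extension of harmonic mappings in terms of the Schwarzian derivative, \emph{Arch. Math. (Basel)} \textbf{104} (2015), 53--59.

\bibitem{JS} P.W. Jones, S.K. Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, \emph{Ark. Mat.} \textbf{38} (2000), 263--279.

\bibitem{Leh} O. Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer-Verlag, New York, 1987.

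\bibitem{LV} O. Lehto, K.I. Virtanen, \emph{Quasiconformal mappings in the plane}, second edition, Springer-Verlag, New York--Heidelberg, 1973.

\bibitem{MS} O. Martio, J. Sarvas, Injectivity theorems in plane and space, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{4} (1979), 383--401.

\bibitem{Va} J. V\"ais\"al\"a, Quasim\"obius maps, \emph{J. Analyse Math.} \textbf{44} (1984/85), 218--234.

\end{thebibliography}
\end{document}
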